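\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\title[The symmetry region of the fractional CKN inequality]{The symmetry region of the fractional Caffarelli--Kohn--Nirenberg inequality for orders close to zero or one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the symmetry region of the fractional Caffarelli--Kohn--Nirenberg inequality in every dimension $n\ge3$, for all admissible exponents and weights, when the order $s$ is close to $0$ or to $1$. For each exponent $p$ there is a single threshold $\alpha_*<0$ for the weight. If $\alpha\ge\alpha_*$, all minimizers are radial. If $\alpha<\alpha_*$, the radial ground state is linearly unstable. This is the fractional counterpart, for these orders, of the theorem of Dolbeault, Esteban and Loss. Non-degeneracy and quadratic stability extend to all $\alpha>\alpha_*$ and fail at $\alpha_*$.
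\end{abstract}

\maketitle

\section{Introduction and main results}

The inequality of Caffarelli, Kohn and Nirenberg \cite{CKN},
\[
\int_{\R^n}|x|^{-2\alpha}|\nabla U|^2\ge c\Big(\int_{\R^n}|x|^{-\beta p}|U|^p\Big)^{2/p},
\]
is invariant under rotations, but its minimizers need not be \cite{CW}. Felli and Schneider \cite{FS} found the curve on which the explicit radial solution becomes linearly unstable. Dolbeault, Esteban and Loss \cite{DEL} proved that symmetry holds all the way up to this curve. The behaviour on the curve is described in \cite{FP}, and other norms of the gradient are studied in \cite{FLZ}.

\subsection{The fractional CKN inequality}
We consider
\begin{equation}\label{ckn}\tag{CKN}
\|U\|_{s,\alpha}^2:=\iint_{\R^n\times\R^n}\frac{(U(x)-U(x'))^2}{|x|^\alpha|x-x'|^{n+2s}|x'|^\alpha}\,dx\,dx'\ge S_{\rm CKN}\,\big\||x|^{-\beta}U\big\|_{L^p}^2
\end{equation}
with its optimal constant. Throughout the paper,
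\begin{equation}\label{par}
n\ge3,\quad 0<s<1,\quad 2<p<2^*_s:=\tfrac{2n}{n-2s},\quad -2s<\alpha<\tfrac{n-2s}2,\quad \beta-\alpha=s-n\big(\tfrac12-\tfrac1p\big).
\end{equation}
The following facts are known.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Minimizers exist, and they are radial if $\alpha\ge0$ \cite{GS,ADG}. They are not radial for some $\alpha<0$ \cite{ADG}.
\item\label{B} If a minimizer is radial, then it is non-degenerate among radial functions and unique up to multiples and dilations \cite[Theorems 1.5 and 1.6]{ADG}.
\item\label{C} For $\alpha\ge0$, minimizers are non-degenerate in all directions, and a quadratic stability estimate holds \cite{DGK}.
\item Symmetry persists for small $\alpha<0$ \cite{MN}, and for fixed $\alpha<0$ when $p$ is close to $2$ \cite{DGK}.
\end{enumerate}
De Nitti, Glaudo and K\"onig \cite{DGK} name the full description of the symmetry region as the main goal of the subject. None of the above results reaches the boundary of that region. The radial solution has no known formula, and the flow used in \cite{DEL} has no known nonlocal analogue.

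\subsection{The symmetry region}
A \emph{radial ground state} is a minimizer of the quotient in \eqref{ckn} among radial functions. It is \emph{linearly stable} if the second variation of the quotient is non-negative in all directions, radial or not. Let $h$ be the sharp fractional Hardy constant, and define $C(\alpha)$ by $(-\Delta)^s|x|^{-\alpha}=-C(\alpha)|x|^{-\alpha-2s}$.

\begin{theorem}[Symmetry region]\label{main}
For every $n\ge3$ there is $\eps_n>0$ with the following property. For all $s\in(0,\eps_n)\cup(1-\eps_n,1)$ and all $p\in(2,2^*_s)$ there is $\alpha_*=\alpha_*(n,s,p)\in(-2s,0)$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $\alpha\ge\alpha_*$, every minimizer of \eqref{ckn} is radial;
\item if $\alpha<\alpha_*$, every radial ground state is linearly unstable, so no minimizer is radial.
\end{enumerate}
Thus symmetry is equivalent to linear stability of the radial ground state. Moreover, uniformly in $p$,
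\[
\frac{p-2}{s}\big(h+C(\alpha_*)\big)=\begin{cases}\frac{4(n-1)}{p+2}+o(1)&\text{as }s\to1,\\[2pt] \frac4n+o(1)&\text{as }s\to0.\end{cases}
\]
\end{theorem}

The number $\eps_n$ depends on neither $p$ nor $\alpha$. For each of these orders, the theorem therefore settles the question on the whole parameter range \eqref{par}.

\begin{remark}[What remains open]
The proof uses compactness and gives no explicit $\eps_n$. It does not cover $s\in[\eps_n,1-\eps_n]$ or $n\le2$.
\end{remark}

\subsection{Non-degeneracy and stability}
Let $\mathcal M$ be the set of minimizers.

\begin{theorem}[Non-degeneracy and stability]\label{stab}
Let $n,s,p$ be as in Theorem \ref{main}. If $\alpha>\alpha_*$, the kernel of the second variation at a minimizer is generated by multiplications and dilations, and there is $c>0$ such that, for all $U$,
\begin{equation}\label{be}
\|U\|_{s,\alpha}^2-S_{\rm CKN}\big\||x|^{-\beta}U\big\|_{L^p}^2\ge c\inf_{W\in\mathcal M}\|U-W\|_{s,\alpha}^2 .
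\end{equation}
Both statements fail for $\alpha=\alpha_*$.
\end{theorem}

\subsection{Comments on the proofs}
We follow non-radial minimizers as $s\to1$ or $s\to0$. A compactness argument of this kind gives uniqueness for fractional Schr\"odinger equations with $s$ close to $1$ \cite{FV}, where the limit problem is non-degenerate. Here it is degenerate, and convergence alone locates the threshold only up to an error. There are three limit regimes.
\begin{enumerate}[label=(\Roman*)]
\item $s\to1$ and $p$ stays below $\frac{2n}{n-2}$. We allow $p\to2$, where the nonlinearity becomes logarithmic.
\item $s\to1$ and $p\to\frac{2n}{n-2}$.
\item $s\to0$.
\end{enumerate}
In (I) the fourth-order term of the energy has a strict sign. For $p>2$ this was found by Frank and Peteranderl \cite{FP}.

In (II) and (III) the limit problem is conformally invariant. It has non-radial minimizers, minimizers may concentrate, and the fourth-order term vanishes. We recover the missing information from an identity of Kazdan--Warner type \cite{KW}, which remains non-trivial after division by $\beta-\alpha\to0$. Its linearization comes from differentiating the equation along translations, a device also used in \cite{MN,DGK}. We compare the identity with its linearization, and the sign of the difference can be computed on the explicit bubbles.

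\subsection{Structure of the paper}
Section \ref{s2} reduces Theorem \ref{main} to two propositions on the cylinder. Section \ref{s3} contains preliminaries, Section \ref{s4} the Kazdan--Warner identity, Section \ref{s5} the limit problems, and Section \ref{s6} the uniform estimates. The propositions are proved in Sections \ref{s7} and \ref{s8}, and Theorem \ref{stab} in Section \ref{s9}.

\section{Main results in the cylindrical formulation}\label{s2}

Let $\gamma=\frac{n-2s}2$ and $\Cy=\R\times\Sp^{n-1}$, with points $(t,\omega)$. We abbreviate
\[
y=\cosh t,\qquad z=\omega_1 .
\]
Put $U(x)=|x|^{\alpha-\gamma}u(\log|x|,x/|x|)$. By \cite[Section 2]{DGK} and \cite{DG}, inequality \eqref{ckn} becomes
\[
\langle u,Pu\rangle+\lambda\|u\|_2^2\ge S\|u\|_p^2,\qquad\lambda=C(\alpha).
\]
Here $P$ is $(-\Delta)^s$ in cylindrical variables. It multiplies $e^{i\xi t}Y_\ell(\omega)$, with $Y_\ell$ a spherical harmonic of degree $\ell$, by
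\[
\Theta_\ell(\xi)=4^s\,\frac{\Gamma(\frac{\gamma+\ell+i\xi}2+s)\,\Gamma(\frac{\gamma+\ell-i\xi}2+s)}{\Gamma(\frac{\gamma+\ell+i\xi}2)\,\Gamma(\frac{\gamma+\ell-i\xi}2)} ,
\]
and $h=\Theta_0(0)$. We set
\[
\Lambda=h+\lambda,\qquad \kappa=\frac{(p-2)\Lambda}s,\qquad D=\frac{P-h}s,\qquad d_\ell=\frac{\Theta_\ell-h}s .
\]
The map $\alpha\mapsto\kappa$ is a decreasing bijection from $(-2s,\gamma)$ onto $(0,\infty)$, and $\alpha<0$ means $\Lambda>h$. Let
\[
\Log x=\frac{x^{p-2}-1}{p-2}\quad(=\log x\text{ if }p=2),\qquad g(x)=x\Log x,\qquad G(x)=x^2\Log x .
\]
Minimizers and radial ground states have one sign. We always normalize them to be positive solutions of $(P+\lambda)u=\Lambda u^{p-1}$, that is, of
\begin{equation}\label{eq}
Du=\kappa\,g(u).
\end{equation}
Define $D^{(1)}$ on functions of $t$ by $D(fz)=(D^{(1)}f)z$. For a radial ground state $V$ let
\[
\mu(V)=\inf\operatorname{spec}\big(D^{(1)}-\kappa g'(V)\big).
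\]
If $\mu(V)<0$, then $V$ is linearly unstable. If $V$ is a minimizer, then $\mu(V)\ge0$. Finally, let $\kappa_0(s,p)=\frac{4(n-1)}{p+2}$ for $s>\frac12$, and $\kappa_0(s,p)=\frac4n$ for $s\le\frac12$. Theorem \ref{main} follows from the next statement; that $\alpha_*<0$ follows from Lemma \ref{basic}(d).

\begin{theorem}[Symmetry region, cylindrical formulation]\label{cyl}
If $\min\{s,1-s\}<\eps_n$ and $2<p<2^*_s$, there is $\kappa_*>0$ with the following properties. For $\kappa\le\kappa_*$ all minimizers are radial. The number $\mu(V)$ has the sign of $\kappa_*-\kappa$ for every radial ground state $V$. Moreover $\kappa_*-\kappa_0(s,p)\to0$ as $\min\{s,1-s\}\to0$, uniformly in $p$.
\end{theorem}

From now on we consider sequences $(s_k,p_k,\kappa_k)$ of admissible parameters with $s_k\to s_\infty\in\{0,1\}$ and $p_k\to p_\infty$. We write $\kappa_0=\kappa_0(s_\infty,p_\infty)$, and $V_k$ denotes a radial ground state. We often drop the index $k$ from $s,p,\kappa,D,g$ and pass to subsequences without saying so. Constants $c,C>0$ do not depend on $k$.

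\begin{proposition}[Away from the threshold]\label{away}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\mu(V_k)\ge0$ for all $k$, then $\limsup\kappa_k\le\kappa_0$.
\item If each $u_k$ is a minimizer which is either non-radial, or radial with $\mu(u_k)=0$, then $\liminf\kappa_k\ge\kappa_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Near the threshold]\label{near}
Assume $\kappa_k\to\kappa_0$.
\begin{enumerate}[label=(\roman*)]
\item Let $\tilde V_k$ be radial ground states for $(s_k,p_k,\tilde\kappa_k)$, with $\tilde\kappa_k\to\kappa_0$. For large $k$, $\tilde\kappa_k=\kappa_k$ implies $\tilde V_k=V_k$ up to translation. There is $c_0=c_0(n,s_\infty,p_\infty)\in[c,C]$ such that
\[
\mu(\tilde V_k)-\mu(V_k)=-(c_0+o(1))(\tilde\kappa_k-\kappa_k).
\]
\item If $\mu(V_k)\ge0$ for all $k$, then all minimizers are radial for large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{cyl}]
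Arguing by contradiction from Proposition \ref{near}, we find $\eta_0>0$ such that the following holds when $\min\{s,1-s\}<\eta_0$ and $|\kappa-\kappa_0(s,p)|\le\eta_0$. The radial ground state is unique up to translation, $\mu$ is a strictly decreasing Lipschitz function of $\kappa$, and all minimizers are radial wherever $\mu\ge0$.

Fix $0<\eta\le\eta_0$, and let $s$ be close enough to $0$ or $1$. By Proposition \ref{away}, $\mu<0$ for every radial ground state if $\kappa\ge\kappa_0(s,p)+\eta$. By the same proposition, all minimizers are radial with $\mu>0$ if $\kappa\le\kappa_0(s,p)-\eta$. So $\mu$ has exactly one zero $\kappa_*$, and $|\kappa_*-\kappa_0(s,p)|<\eta$.
\end{proof}

\section{Notation and preliminaries}\label{s3}

We write $H[a,b]=\frac{H(a)-H(b)}{a-b}$, with $H[a,a]=H'(a)$. For a function $u(t,z)$, let $u^e$ and $u^o$ be its even and odd parts in $z$, and let $\Pi u(t)$ be the average of $zu$ over $\Sp^{n-1}$. In integrals over $\Cy$ with the weight $yz$, the integration in $\omega$ is done first.

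\subsection{The operator $D$}
With $C_{n,s}=\frac{s4^s\Gamma(n/2+s)}{\pi^{n/2}\Gamma(1-s)}$,
\[
Du(x)=\mathrm{P.V.}\int_\Cy K(x,x')(u(x)-u(x'))\,dx',\qquad K=\frac{C_{n,s}}s\big(2\cosh(t-t')-2\omega\cdot\omega'\big)^{-\frac n2-s}.
\]
Stirling's formula gives $\Theta_\ell(\xi)=e^{O(s)}X^s$, where $X=1+\xi^2+\ell^2$. Hence
\[
c\log X-C\le d_\ell(\xi)\le CX,\qquad d_0(\xi)\le C\xi^2 .
\]
The symbols converge locally uniformly in $|\operatorname{Im}\xi|<n/2$ to those of an operator $D_\infty$. If $s_\infty=1$, then $D_\infty=-\Delta$. If $s_\infty=0$, its symbol is $2\operatorname{Re}\Psi(\frac n4+\frac{\ell+i\xi}2)-2\Psi(\frac n4)$ for real $\xi$, where $\Psi=\Gamma'/\Gamma$. We use four consequences.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\|\psi_k\|_2^2+\langle\psi_k,D\psi_k\rangle\le C$, then $(\psi_k)$ is precompact in $L^2_{\rm loc}$. Moreover $\|\psi_k\circ\iota-\psi_k\|_2\to0$, uniformly in $k$, as the isometry $\iota$ tends to the identity.
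\item\label{D2} The semigroup $e^{-TD}$ is Markovian, and $\|e^{-T_0D}\|_{L^2\to L^\infty}\le C$ for some $T_0=T_0(n)$. So if $D\psi=U\psi+f$ with $U$ bounded and $U\le C$, then $\|\psi\|_\infty\le C(\|\psi\|_2+\|f\|_\infty)$.
\item\label{D3} For $0<\theta<\frac n2+s$ we have $De^{\pm\theta t}=d_0(i\theta)e^{\pm\theta t}$, with $d_0(i\theta)<0$ and $d_0(i\gamma)=-h/s$. Let $\psi$ be a smooth solution of $D\psi=U\psi$ vanishing at infinity, with $U<d_0(i\theta)$ for $|t|\ge T$. Then $|\psi|\le e^{\theta T}\|\psi\|_\infty e^{-\theta|t|}$. Indeed, $\pm\psi-e^{\theta T}\|\psi\|_\infty e^{\pm\theta t}$ cannot have a positive maximum, for any choice of signs.
\item\label{D4} On radial functions $D$ has the kernel $K_0=\int K\,d\omega'$. The operator $D^{(1)}-d_1(0)$ has the same form, with kernel $K_1=\int K\,\omega\cdot\omega'\,d\omega'$. Expanding $K$ in powers of $\omega\cdot\omega'$ shows that $0<K_1<K_0$ and that both decrease in $|t-t'|$. Hence $d_1(0)\le d_1(\xi)\le d_1(0)+d_0(\xi)$ and $d_1(i\theta)\ge d_1(0)+d_0(i\theta)$. Also $c\le d_1(0)\le C$.
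\end{enumerate}

\subsection{The nonlinearity}
The function $\Log x$ increases with $p$. We have $g'(x)=\Log x+x^{p-2}$ and $g''(x)=(p-1)x^{p-3}$. The following bounds are uniform in $p\in[2,6]$, for $0<x,x'\le C$ and $|r|\le x$:
\begin{gather}
0\le\tfrac12\big(g(x+r)+g(x-r)\big)-g(x)\le C\frac{r^2}x,\qquad \big|g[x+r,x-r]-g'(x)\big|\le Cx^{p-2}\frac{r^2}{x^2},\label{N1}\\
\min\{x,x'\}^{1-\eta}\,|g'(x)-g'(x')|\le C_\eta\max\{x,x'\}^{p-2-\eta}|x-x'|\qquad(0<\eta<1).\label{N2}
\end{gather}
They follow from Taylor's formula and from $a^{1-\eta}|\log a|\le C_\eta(1-a)$ on $(0,1]$.

\subsection{Minimizers and radial ground states}
Radial ground states exist, because symmetric decreasing minimizing sequences are compact in $L^p(\R)$. Like minimizers, they are positive, bounded and smooth, by the maximum principle and the usual subcritical bootstrap. They decay exponentially by \ref{D3}.

\begin{lemma}\label{basic}
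Let $u$ be a minimizer or a radial ground state, and let $V$ be a radial ground state.
\begin{enumerate}[label=(\alph*)]
\item After a translation and a rotation, $u=u(t,z)$ is even in $t$, non-increasing in $|t|$ and non-decreasing in $z$. We always assume this.
\item $\|u\|_\infty\ge1$ and $\max\{\|u\|_1,\|u\|_2^2\}\le\|u\|_p^p\le\|V\|_p^p\le C\kappa^{-1/2}$.
\item $\mu(V)\le d_1(0)-\kappa$. It is a simple eigenvalue, with a positive even eigenfunction $\phi$ that is non-increasing in $|t|$.
\item Suppose $u$ is a minimizer which is either non-radial, or radial with $\mu(u)=0$. Let $f=\Pi u$ or $f=\phi$, respectively. Then $\Lambda>h$, and $f\ge0$ is a nonzero solution of $D^{(1)}f=Uf$ with $U$ bounded and $U(t)\le\kappa g'(u(t,1))$. In particular $\kappa g'(\|u\|_\infty)\ge d_1(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use polarization \cite{BS}. Let $\varrho$ be a reflection of $\Cy$ in $t$ or in $\omega$, and let $H$ be one of its sides. Then $K(x,x')>K(x,\varrho x')$ for $x,x'\in H$. So polarization strictly lowers the energy unless $u-u\circ\varrho$ has one sign on $H$. Translate so that $t=0$ bisects $\int u^p$, and rotate so that $\int u^p\omega$ is a non-negative multiple of $e_1$. These two conditions determine the sign for every $\varrho$, which gives (a).

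(b) Testing \eqref{eq} with $u$ gives $\|u\|_2^2\le\|u\|_p^p$, and hence $\|u\|_\infty\ge1$. Testing with $1$ gives $\int u=\int u^{p-1}$, and H\"older's inequality gives $\int u\le\int u^p$. Next, $\Lambda\|u\|_p^{p-2}$ is the value of the quotient at $u$. Comparison with $v=e^{-\kappa t^2}$ yields
\[
\|u\|_p^{p-2}\le\|V\|_p^{p-2}\le\frac{\|v\|_2^2+(p-2)\kappa^{-1}\langle v,Dv\rangle}{\|v\|_p^2}\le\big(C\kappa^{-\frac1{2p}}\big)^{p-2}.
\]

(c) Use $V$ as a test function, together with \ref{D4} and $g(x)-xg'(x)=-x^{p-1}$. The essential spectrum starts at $d_1(0)+\Lambda/s$, so $\mu(V)$ is an eigenvalue. The rest follows from \ref{D4} by the Perron--Frobenius argument and rearrangement.

(d) Facts \ref{A} and \ref{C} give $\Lambda>h$. In the non-radial case, project onto $z$ the equation
\begin{equation}\label{odd}
Du^o=\kappa Qu^o,\qquad Q=g[u^e+u^o,u^e-u^o],
\end{equation}
and use $zu^o\ge0$. The last claim follows from $D^{(1)}\ge d_1(0)$.
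\end{proof}

\section{A Kazdan--Warner identity}\label{s4}

Set
\[
\delta=\beta-\alpha=\frac np-\gamma\in(0,s),\qquad\tau=\frac1{\delta\kappa}\Big(\frac{n\kappa}{2p}-h\Big).
\]
The definition of $\tau$ is chosen so that
\begin{equation}\label{alg}
\delta\Lambda x^p-s\lambda x^2=s\delta\kappa\,\big(G(x)-\tau x^2\big).
\end{equation}

\begin{lemma}\label{kw}
Assume $\Lambda>h$. Every minimizer $u$ satisfies
\begin{equation}\label{kw1}
\int_\Cy yz\,G(u)=\tau\int_\Cy yz\,u^2 .
\end{equation}
Every radial ground state $V$, with eigenfunction $\phi$, satisfies
\begin{equation}\label{kw2}
\mu(V)\,J=\delta\kappa\int_\R y\phi\,\big(G'(V)-2\tau V\big),\qquad J:=\int_\R V\big((\gamma-1)y\phi-\phi'\sinh t\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $-\Lambda/s<d_0(i\gamma)$, properties \ref{D3} and \ref{D4} show that $u$, $V$, $V'$ and $\phi$ are $O(e^{-\gamma|t|})$. Note that $\gamma>\frac12$.

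The function $w(x)=|x|^{-\gamma}u$ is therefore bounded. It minimizes
\[
\Big(\|(-\Delta)^{s/2}w\|_2^2+\lambda\int w^2|x|^{-2s}\Big)\Big(\int w^p|x|^{-\delta p}\Big)^{-2/p},
\]
and $\delta p<2s<n-1$. So we may differentiate the quotient along the translates of $w$ in the direction $e_1$. This gives $\int e^{-t}z(\delta\Lambda u^p-s\lambda u^2)=0$. Evenness in $t$ and \eqref{alg} give \eqref{kw1}.

The identity $(\gamma-i\xi)\Theta_1(\xi+i)=(\gamma+2s-i\xi)\Theta_0(\xi)$ expresses that $\partial_1$ commutes with $(-\Delta)^s$. Apply it to the equation of $V$. For $Z=e^{-t}(\gamma V-V')$ we obtain
\[
s\big(D^{(1)}-\kappa g'(V)\big)Z=e^{-t}\big(p\delta\Lambda V^{p-1}-2s\lambda V\big).
\]
Both $e^{t/2}Z$ and $e^{-t/2}\phi$ lie in $L^2$, so we may pair this equation with $\phi$. By evenness, $\int Z\phi=\int(\gamma yV+V'\sinh t)\phi$. An integration by parts shows that this equals $J$, and \eqref{alg} gives \eqref{kw2}.
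\end{proof}

\section{The limit problems}\label{s5}

In this section $s,p,\kappa,\gamma,g,G$ denote the limit values. In regimes (I) and (II) we allow any $\kappa>0$. In regime (III) we have $p=2$, and we assume $\kappa=\kappa_0=\frac4n$. A \emph{limit solution} is a nonzero, non-negative, continuous, exponentially decaying distributional solution of $D_\infty u=\kappa g(u)$ with the symmetries of Lemma \ref{basic}(a).

In (I) and (II) let
\[
\sigma=\cosh^{-2}\big(\tfrac12\sqrt{\kappa(p-2)}\,t\big),\qquad V=\big(\tfrac p2\sigma\big)^{\frac1{p-2}}\quad\big(V=e^{\frac12-\frac\kappa4t^2}\text{ if }p=2\big).
\]
In (III) let $\sigma=y^{-2}$ and $V=c_ny^{-n/2}$, with $c_n$ fixed below. In all cases put
\[
\phi=V\sqrt\sigma,\qquad L=D_\infty-\kappa g'(V),\qquad\mu_\infty=\tfrac{p+2}4(\kappa_0-\kappa).
\]
In (II) and (III), with $\kappa=\kappa_0$, we have $\sigma=y^{-2}$, and $V$ is a multiple of $y^{-\gamma}$. In these cases the \emph{bubbles}
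\[
u_b=V\cdot\big(\sqrt{1+b^2}-bz/y\big)^{-\gamma},\qquad b\ge0,
\]
are limit solutions.

\begin{lemma}\label{lim}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $V$ is the only radial limit solution, and $L$ is essentially self-adjoint on $C_c^\infty(\Cy)$. On functions $f(t)z$ its ground state is $\phi z$, with eigenvalue $\mu_\infty$. On functions of $(t,z)$ that are even in $t$, its kernel is $\{0\}$ if $\kappa<\kappa_0$, and $\R\phi z$ if $\kappa=\kappa_0$.
\item Let $u$ be a limit solution. In (I) assume $\kappa\le\kappa_0$, and in (II) assume $\kappa=\kappa_0$. In both assume $\|u\|_p\le\|V\|_p$. Then $u=V$ in (I), and $u=u_b$ for some $b\ge0$ in (II) and (III).
\item Let $\dot V$ be the even radial $L^2$ solution of $L\dot V=g(V)$. Then
\[
c_0:=\frac{\int(g'(V)+\kappa g''(V)\dot V)\phi^2}{\int\phi^2}
\]
equals $\frac{p+2}4$ in (I) and (II), and is a positive number depending only on $n$ in (III).
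\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Regimes (I) and (II).} Uniqueness of $V$ follows from conservation of energy for the ODE. The potential of $L$ is smooth and bounded below. On radial functions, $\phi$ and $V'$ are eigenfunctions with eigenvalues $-\frac{p+2}4\kappa$ and $0$. By Sturm's theorem these are the two lowest. In the sector of degree $\ell$ the spectrum is shifted by $\ell(\ell+n-2)$. This gives (a). Since $\dot V=\partial_\kappa V$, differentiating the lowest eigenvalue in $\kappa$ gives (c).

We prove (b). For $p>2$, the theorem of \cite{DEL} says that the minimizers of $\int(|\nabla u|^2+\Lambda u^2)/\|u\|_p^2$ on $\Cy$ are radial if $p<\frac{2n}{n-2}$ and $0<\Lambda\le\frac{4(n-1)}{p^2-4}$. In (II) the minimizers are the Sobolev optimizers \cite{L}. In both cases $V$ is a minimizer for $\Lambda=\kappa/(p-2)$. The bound $\|u\|_p\le\|V\|_p$ shows that $u$ is one too, and (b) follows.

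For $p=2$, let $\rho(t)^2$ be the spherical average of $u^2$. The logarithmic Sobolev inequality on the sphere reads $\int_{\Sp^{n-1}}|\nabla_\omega u|^2\ge(n-1)\int_{\Sp^{n-1}}u^2\log(u/\rho)$, with equality only for constants \cite{BDS}. Combine it with the sharp inequality on $\R$ \cite{W}, whose optimizer is $V$. As $\kappa\le n-1$,
\[
0=\int_\Cy\big(|\nabla u|^2-\kappa u^2\log u\big)\ge\int_\Cy\big(\rho'^2-\kappa\rho^2\log\rho\big)\ge\kappa\|u\|_2^2\log\frac{\|V\|_2}{\|u\|_2}\ge0 .
\]
So equality holds throughout, and $u$ is radial.

\step{2}{Regime (III).} Map $\Cy$ to $\Sp^n$ by $(t,\omega)\mapsto(\omega/y,\tanh t)$. Then $P=y^{-\frac n2-s}P_{\Sp^n}\,y^{\frac n2-s}$, where $P_{\Sp^n}$ has the eigenvalues $\Gamma(j+\frac n2+s)/\Gamma(j+\frac n2-s)$. Differentiating at $s=0$ gives
\[
D_\infty=y^{-n/2}\mathcal A\,y^{n/2}-2\log y+\tfrac4n\log c_n
\]
for a constant $c_n>0$. Here $\mathcal A$ has the eigenvalues $2\Psi(j+\frac n2)-2\Psi(\frac n2)$. Smooth functions vanishing near the poles are dense in $H^1(\Sp^n)$, so they form a core for $\mathcal A$.

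Consequently, if $u$ is a limit solution, then $\tilde u=u/V$ lies in the domain of $\mathcal A$ and solves $\mathcal A\tilde u=\frac4n\tilde u\log\tilde u$. By \cite{FKT}, the nonzero non-negative finite-energy solutions of this equation are $(\sqrt{1-|\zeta|^2}/(1-\zeta\cdot x))^{n/2}$ with $|\zeta|<1$. This gives (b) and the uniqueness of $V$.

Likewise $L(Vf)=V(\mathcal A-\frac4n)f$, and the first eigenvalues of $\mathcal A-\frac4n$ are $-\frac4n$, $0$ and $\frac4{n+2}$. This gives (a). Finally, $\sigma=1-x_{n+1}^2$ has components of degrees $0$ and $2$ only. With mean and covariance taken on $\Sp^n$, we find
\[
c_0=1+\Big(1+\frac{n+2}n\Big)\frac{\operatorname{Cov}(\sigma,\log V)}{\mathbb E\,\sigma}.
\]
This is positive because $\log V$ increases with $\sigma$.
\end{proof}

The next two lemmas provide the signs on which the proof rests. For $\kappa=\kappa_0$, let $v$ be the $L^2$ function of $(t,z)$, even in both variables, that solves
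\begin{equation}\label{vF}
Lv=\tfrac\kappa2g''(V)\phi^2z^2,\qquad\text{and put}\qquad F=\kappa\big(g''(V)\,v\phi z+\tfrac16g'''(V)\phi^3z^3\big).
\end{equation}

\begin{lemma}\label{quartic}
In regime (I) with $\kappa=\kappa_0$, we have $\int_\Cy F\phi z<0$.
\end{lemma}

\begin{proof}
Recall that $V^{p-2}=\frac p2\sigma$. The right-hand side of the equation for $v$ is $fz^2$, with $f=\frac{\kappa p(p-1)}4V\sigma^2$. A direct computation gives
\[
LV=-\tfrac{\kappa p}2V\sigma,\qquad L(V\sigma)=\kappa V\big((p-1)\sigma^2-p\sigma\big).
\]
Hence $v=\frac p{4n}V(\sigma-2)+(z^2-\frac1n)v_2(t)$, where $(L+2n)v_2=f$. We also have
\[
(L+2n)\big(\tfrac p4V\sigma\big)=f+\tfrac p4(2n-p\kappa_0)V\sigma\ge f .
\]
On radial functions $L+2n$ is a positive definite Schr\"odinger operator, so $v_2\le\frac p4V\sigma$.

The spherical averages of $z^2$ and $z^4$ are $\frac1n$ and $\frac3{n(n+2)}$. Therefore
\[
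\frac1{|\Sp^{n-1}|}\int_\Cy F\phi z\le\kappa p(p-1)\int_\R V^2\sigma^2\Big(\frac{5p-6}{8n(n+2)}\,\sigma-\frac p{4n^2}\Big).
\]
Since $\int V^2\sigma^3=\frac{4(p-1)}{5p-6}\int V^2\sigma^2$, the last integral equals $\frac{(n-2)p-2n}{4n^2(n+2)}\int V^2\sigma^2$, which is negative.
\end{proof}

\begin{lemma}\label{bubble}
In regimes (II) and (III) with $\kappa=\kappa_0$, let $\mathcal R(b)=\int yzG(u_b)\big/\int yzu_b^2$ for $b>0$. Then
\[
\mathcal R(0):=\lim_{b\to0}\mathcal R(b)=\frac{\int y\phi\,G'(V)}{2\int y\phi V},\qquad\mathcal R(b)>\mathcal R(0),\qquad\lim_{b\to0}\frac{\mathcal R(b)-\mathcal R(0)}{b^2}>0 .
\]
\end{lemma}

\begin{proof}
The first formula follows from $\partial_bu_b|_{b=0}=\gamma\phi z$. Let $a=\sqrt{1+b^2}$ and $0<m<n+2$. Expand in powers of $b/a$, and then apply Pfaff's transformation:
\begin{align*}
\int_\Cy yz\,(ay-bz)^{-m}&=c(m)\,\frac ba\,a^{-m}\,{}_2F_1\Big(\frac m2+1,\frac m2;\frac n2+1;\frac{b^2}{a^2}\Big)\\
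&=c(m)\,\frac ba\,{}_2F_1\Big(\frac{n-m}2,\frac m2;\frac n2+1;-b^2\Big).
\end{align*}
Here $c(m)>0$ is smooth in $m$ and independent of $b$. By Euler's integral, the last factor is $\mathbb E(1+b^2X_m)^{(m-n)/2}$, where $X_m$ has the Beta law with parameters $\frac m2$ and $\frac{n-m}2+1$.

In (II), take $m=n$ and $m=n-2$. This shows that $1+(p-2)\mathcal R(b)$ is a positive multiple of $1/\mathbb E(1+b^2X_{n-2})^{-1}$. In (III), differentiate at $m=n$. This gives $\mathcal R(b)=\mathcal R(0)+\frac n4\,\mathbb E\log(1+b^2X_n)$. The claims follow from these formulas.
\end{proof}

\section{Uniform estimates}\label{s6}

\begin{lemma}[Bounds for the maximum]\label{sup}
Let $u$ be a minimizer and $m=n$, or a radial ground state and $m=1$. Let $N=\|u\|_\infty$ and $A\ge0$, and let $a>0$ satisfy $a\ge\|(u-A)_+\|_p$.
\begin{enumerate}[label=(\roman*)]
\item If $s\ge\frac12$, then $N\le eA+Ca\,(1+\kappa\Log N)^{\frac m{2sp}}$.
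\item If $s\le\frac14$, $N\ge\max\{a,A\}$ and $A\log(N/a)\le N$, then for every $r\ge p-2$,
\[
(1-Cs)(N/a)^{2sp/m}\le\max\{1,s\kappa/r\}\,N^r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W=\kappa\Log N$ and $T=1/(1+W)$. Since $Du\le Wu$, we have $u\le e\cdot e^{-TD}u$. The bounds on the symbol give $\|e^{-TD}\|_{L^p\to L^\infty}\le CT^{-m/(2sp)}$ on the relevant class of functions. Now use $u\le A+(u-A)_+$.

(ii) Let $x_0$ be a maximum point. If $m=1$, we work on $\R$ and replace $K$ by $K_0$. At distance $\rho\le1$ from $x_0$,
\[
sK=\frac{2s+O(s^2)}{|\Sp^{m-1}|}\,\rho^{-m-2s}\,(1+O(\rho)),
\]
and $K$ decays exponentially, uniformly in $s$. Let $E$ be the complement of the ball around $x_0$ of radius $\rho=(a/N)^{p/m}$. Then
\[
\int_EsK\ge(1-Cs)\rho^{-2s}-1,\qquad\int_EsK\,(u-A)_+\le Cs\rho^{-2s-m/p}a=Cs\rho^{-2s}N .
\]
Also $A(\rho^{-2s}-1)\le2sA\rho^{-2s}\log(1/\rho)\le Cs\rho^{-2s}N$. Therefore
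\[
s\kappa N\Log N=sDu(x_0)\ge\int_EsK\,\big(N-A-(u-A)_+\big)\ge N\big((1-Cs)\rho^{-2s}-1\big).
\]
Finally, $\Log N\le(N^r-1)/r$.
\end{proof}

We shall combine (i) with the bound
\begin{equation}\label{q}
\Log N\le g'(N)\le CN^{q-2}\quad\text{for }N\ge1,\qquad q=\max\{p,2+\tfrac1n\}.
\end{equation}
For $s\ge\frac12$ the exponent $\frac{m(q-2)}{2sp}$ is at most $1$. It stays away from $1$ if $m=1$, and also in regime (I).

\begin{lemma}[Compactness]\label{comp}
Let $\kappa_k\to\kappa_\infty\in(0,\infty)$, and let $u_k$ be minimizers or radial ground states with $\|u_k\|_\infty\le C$. Then the $u_k$ are equicontinuous, and $u_k\le Ce^{-\theta|t|}$ for some $\theta>0$. If $s_\infty=0$ or $\kappa_\infty=\kappa_0$, every $\theta<\gamma_\infty:=\frac n2-s_\infty$ is allowed. A subsequence converges uniformly to a nonzero solution of the limit equation.
\end{lemma}

\begin{proof}
We have $\langle u_k,Du_k\rangle\le C\|u_k\|_2^2\le C$. For an isometry $\iota$, the function $u_k\circ\iota-u_k$ solves a linear equation whose potential is at most $C$. So \ref{D1} and \ref{D2} give equicontinuity. By monotonicity, $\int u_k(t,\omega)^2d\omega\le C/|t|$. Hence $u_k\to0$ as $|t|\to\infty$, uniformly in $k$.

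Now apply \ref{D3} with $U=\kappa\Log u_k$. As $x\to0$, the limit potential $\kappa_\infty\Log x$ tends to $-\kappa_\infty/(p_\infty-2)$. This is $-\infty$ if $s_\infty=0$. If $s_\infty=1$ and $\kappa_\infty=\kappa_0$, it is at most $-\gamma_\infty^2$, while $d_0(i\theta)\to-\theta^2$. The limit function is nonzero because $\|u_k\|_\infty\ge1$.
\end{proof}

\begin{lemma}[Radial ground states]\label{rad}
Let $\kappa_k\to\kappa_\infty\in(0,\infty)$, with $\kappa_k\le2$ if $s_\infty=0$. Then $\|V_k\|_\infty\le C$. If $s_\infty=1$ or $\kappa_\infty=\kappa_0$, then $V_k\to V$ uniformly and $\limsup\mu(V_k)\le\mu_\infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sup} with $m=1$, $A=0$ and $a=C$. Use part (i) and \eqref{q} if $s_\infty=1$, and part (ii) with $r=2s$ if $s_\infty=0$. Convergence follows from Lemmas \ref{comp} and \ref{lim}(a). The bound on $\mu$ follows by using test functions in $C_c^\infty(\R)$.
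\end{proof}

For the next lemma let $\kappa_k\to\kappa_\infty\in(0,\kappa_0]$, with $\kappa_\infty=\kappa_0$ in regime (III). A \emph{weight} is a sequence $M_k$ of arithmetic means of at most four solutions of \eqref{eq}. Each of these solutions has parameters $(s_k,p_k)$ and a value of $\kappa$ tending to $\kappa_\infty$. Each converges uniformly to $V$ and decays as in Lemma \ref{comp}. Examples are $V_k$, and also $u_k^e$ and $\frac12(u_k^e+V_k)$ when $u_k\to V$.

\begin{lemma}[Linear estimate]\label{lin}
Let $M_k$ be a weight and $0<\eta<1$. Let $\psi_k\in L^2$ be smooth, vanish at infinity, and satisfy
\[
D\psi_k=U_k\psi_k+f_k,\qquad U_k\le\kappa g'(4M_k)+o(1),\qquad|f_k|\le B_kM_k^{1-\eta},
\]
where each $U_k$ is bounded. Then the following hold for large $k$.
\begin{enumerate}[label=(\roman*)]
\item $|\psi_k|\le C(\|\psi_k\|_2+B_k)M_k^{1-\eta}$.
\item Suppose $\|\psi_k\|_2+B_k\le C$, $U_k\to U$ locally uniformly, and $f_k\to f$ a.e. Then a subsequence converges a.e.\ and in $L^2$ to a solution of $D_\infty\psi=U\psi+f$.
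\item Suppose $U_k\to\kappa_\infty g_\infty'(V)$ locally uniformly, and $\psi_k=\psi_k(t,z)$ is even in $t$. Suppose also that $\kappa_\infty<\kappa_0$, or that $\psi_k$ is even in $z$, or that $\psi_k$ is orthogonal to a sequence converging to $\phi z$ in $L^2$. Then $|\psi_k|\le CB_kM_k^{1-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<x<1$ we have $|\Log x|\ge x^{p-2}\log(1/x)$ and $g'(4x)-\Log x\le Cx^{p-2}$. So for small $x$, uniformly in $p$,
\[
g'(4x)\le(1-\tfrac\eta2)\Log x\le-c .
\]
Let $\bar\kappa$ be the largest value of $\kappa$ that occurs in $M_k$. Choose $T$ so large that the solutions forming $M_k$ are small for $|t|\ge T$. There $g<0$, so convexity of $g$ gives $DM_k\ge\bar\kappa g(M_k)$. By concavity of $x^{1-\eta}$, for $|t|\ge T$,
\[
D(M_k^{1-\eta})\ge\tilde UM_k^{1-\eta},\qquad\tilde U:=(1-\eta)\bar\kappa\Log M_k<0,\qquad U_k\le\tilde U-c .
\]
For $|t|\le T$ we have $M_k\ge c$, and \ref{D2} bounds $\psi_k$. So let $A$ be a large multiple of $\|\psi_k\|_2+B_k$. A positive maximum of $\pm\psi_k-AM_k^{1-\eta}$ could only occur in $|t|>T$. At such a point,
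\[
0\le D(\pm\psi_k-AM_k^{1-\eta})\le(B_k-cA)M_k^{1-\eta}<0,
\]
which is impossible.

(ii) Testing with $\psi_k$ bounds $\langle\psi_k,D\psi_k\rangle$. Now use \ref{D1} and (i).

(iii) Otherwise $B_k/\|\psi_k\|_2\to0$. By (ii), $\psi_k/\|\psi_k\|_2$ converges to a nonzero element of the kernel of $L$. This contradicts Lemma \ref{lim}(a).
\end{proof}

From now on $\eta=\frac1{10}$. Suppose $\kappa_k\to\kappa_0$. Write $\mu_k=\mu(V_k)$, and normalize the eigenfunction by $\|\phi_k\|_2=\|\phi\|_2$. We have $\mu_k\ge-C$ and $\limsup\mu_k\le0$. So Lemma \ref{lin} applies to $\phi_kz$, with $U_k=\kappa g'(V_k)+\mu_k$. Together with Lemma \ref{lim}(a) it gives
\begin{equation}\label{phi}
\mu_k\to0,\qquad\phi_k\to\phi\ \text{ in }L^2\text{ and a.e.},\qquad\phi_k\le CV_k^{1-\eta}.
\end{equation}

The weight $y$ in Lemma \ref{kw} requires the decay $e^{-|t|}$ for first harmonics. Let $\kappa_k\to\kappa_0$. In regime (III) this decay is automatic, because $M_k^{1-3\eta}\le Ce^{-|t|}$ by Lemma \ref{comp}. In regime (II) we have $(p_\infty-2)\gamma_\infty=2$, so
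\begin{equation}\label{II1}
0\le\kappa g'(x)+\Lambda/s\le Cx^{p-2},\qquad M_k^{p-2}\le Ce^{-|t|}.
\end{equation}
Moreover $d_1(i)\to n-2>0$. Comparison with $e^{\pm t}$ therefore shows, for smooth $f_k(t)$ vanishing at infinity, that
\begin{equation}\label{II2}
\big|(D^{(1)}+\Lambda/s+o(1))f_k\big|\le Ce^{-|t|}\quad\Longrightarrow\quad|f_k|\le Ce^{-|t|}.
\end{equation}
In particular, $\phi_k\le Ce^{-|t|}$ in both (II) and (III).

\section{Away from the threshold}\label{s7}

\begin{proof}[Proof of Proposition \ref{away}(i)]
By Lemma \ref{basic}(c), $\kappa_k\le d_1(0)\le C$. Suppose $\kappa_k\to\kappa_\infty>\kappa_0$. If $s_\infty=1$, Lemma \ref{rad} gives $\limsup\mu(V_k)\le\mu_\infty<0$, a contradiction.

Let $s_\infty=0$. Then $d_1(0)\to2\Psi(\frac n4+\frac12)-2\Psi(\frac n4)\le8-2\pi<2$, so $V_k$ is bounded by Lemma \ref{rad}. Since $p<2^*_s$, we have $\Lambda\ge\kappa\gamma/2>h$ for large $k$. In \eqref{kw2} we have $J>0$, because $\gamma>1$ and $\phi$ decreases in $|t|$. Hence $\tau\le\sup G'(V_k)/(2V_k)\le C$. As $\delta\to0$, $h\to1$ and $p\to2$, this gives $\kappa_\infty\le\frac4n$, a contradiction.
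\end{proof}

\begin{proof}[Proof of Proposition \ref{away}(ii)]
Suppose $\kappa_k\to\kappa_\infty\in[0,\kappa_0)$, and let $N=\|u_k\|_\infty$. By Lemma \ref{basic}(d), $\Lambda>h$ and $W:=\kappa g'(N)\ge c$. Regime (II) is excluded, since there $\kappa>(p-2)h/s\to\kappa_0$. We use Lemma \ref{sup} with $A=0$ and $a=C\kappa^{-1/(2p)}$.

\step{1}{Regime (I).} Lemma \ref{sup}(i) and \eqref{q} give $W\le C\kappa^{1/2}(1+W)$. So $\kappa_\infty>0$, and then $N\le C$ by the same lemma. By Lemmas \ref{comp}, \ref{rad} and \ref{lim}(b), $u_k\to V$. Apply Lemma \ref{lin}(iii) with $B_k=0$, to $u_k^o$ in the non-radial case and to $\phi_kz$ in the radial case. It shows that this function vanishes, a contradiction.

\step{2}{Regime (III).} Since $\Lambda>h$, we may take $r=s\kappa/h$ in Lemma \ref{sup}(ii). As $\kappa_\infty<\frac4n$, this gives $\log N\le C(1+|\log\kappa|)$. Then $(p-2)\log N\le C$, and
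\[
W\le\kappa N^{p-2}(1+\log N)\le C\kappa(1+|\log\kappa|).
\]
Hence $\kappa_\infty>0$ and $N\le C$, and Lemma \ref{comp} applies.

We claim that $u_k\ge c_T>0$ on $\{|t|\le T\}$ for every $T$. By equicontinuity, $u_k\ge\frac12$ on a fixed ball $B$. Let $\zeta\in C_c^\infty(\Cy)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ for $|t|\le T$, and let $0<\nu<\frac14$. At a negative minimum $x_0$ of $u_k-\nu\zeta$ we would have
\[
-C\sqrt\nu\le D(u_k-\nu\zeta)(x_0)\le-\tfrac14\int_BK(x_0,\cdot)\le-c .
\]
This fails for small $\nu$, which proves the claim.

Let $f$ be as in Lemma \ref{basic}(d), rescaled so that $\|f\|_2=1$. By \ref{D2} and \ref{D3}, applied to $fz$, we have $f\le Ce^{-|t|}$. Hence $\int_{-T}^Tf\ge c$ for a fixed $T$. Note that for any function $H$,
\begin{equation}\label{oddH}
\int yz\,H(u)=\int yz\,u^o\,H[u^e+u^o,u^e-u^o],\qquad zu^o\ge0 .
\end{equation}
Use \eqref{kw1} and \eqref{oddH} in the non-radial case, and \eqref{kw2} in the radial case. Since $|G'(x)|\le C\sqrt x$, both give
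\[
|\tau|\int_{-T}^Tf\le C\int_\R yf\,e^{-c|t|}\le C .
\]
So $\tau$ is bounded. As $\delta\to0$, this forces $\kappa_\infty=\frac4n$, a contradiction.
\end{proof}

\section{Near the threshold}\label{s8}

In this section $\kappa_k\to\kappa_0$. Thus $V_k\to V$, and \eqref{phi} holds.

\begin{proof}[Proof of Proposition \ref{near}(i)]
We have
\[
D(\tilde V_k-V_k)=\kappa_k\,g[\tilde V_k,V_k]\,(\tilde V_k-V_k)+(\tilde\kappa_k-\kappa_k)\,g(\tilde V_k).
\]
With $M_k=\frac12(V_k+\tilde V_k)$, Lemma \ref{lin}(iii) gives $|\tilde V_k-V_k|\le C|\tilde\kappa_k-\kappa_k|M_k^{1-\eta}$. This proves uniqueness. If $\tilde\kappa_k\ne\kappa_k$, Lemma \ref{lin}(ii) gives $(\tilde V_k-V_k)/(\tilde\kappa_k-\kappa_k)\to\dot V$. Next,
\[
\big(\mu(\tilde V_k)-\mu(V_k)\big)\int\phi_k\tilde\phi_k=-\int\big(\tilde\kappa_kg'(\tilde V_k)-\kappa_kg'(V_k)\big)\phi_k\tilde\phi_k .
\]
By \eqref{N2} and \eqref{phi}, the last integrand is at most $C|\tilde\kappa_k-\kappa_k|e^{-c|t|}$ in absolute value. Dominated convergence and Lemma \ref{lim}(c) finish the proof.
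\end{proof}

\begin{proof}[Proof of Proposition \ref{near}(ii)]
Suppose that $\mu_k\ge0$ and that $u_k$ are non-radial minimizers. Then $\Lambda>h$, so Lemma \ref{kw} applies.

\step{1}{What stability means in (II) and (III).} Let $J_k$ be the quantity $J$ in \eqref{kw2}. Its first term converges because $\phi_k\le Ce^{-|t|}$. Its second term has a non-negative integrand, so it is lower semicontinuous. Hence
\[
\liminf J_k\ge\int V\big((\gamma_\infty-1)y\phi-\phi'\sinh t\big)=\gamma_\infty\int\frac{V\phi}y>0 .
\]
So \eqref{kw2} and $\mu_k\ge0$ give
\begin{equation}\label{tau}
\tau\le\mathcal R_k:=\frac{\int y\phi_kG'(V_k)}{2\int y\phi_kV_k},\qquad\mathcal R_k\to\mathcal R(0).
\end{equation}

\step{2}{No concentration in (II) and (III).} We claim that
\begin{equation}\label{ui}
\lim_{A\to\infty}\ \limsup_{k\to\infty}\ \|(u_k-A)_+\|_p=0 .
\end{equation}
Let $\vartheta=\delta/s$, so that $\frac1p=\frac\vartheta2+\frac{1-\vartheta}{2^*_s}$. The sharp Sobolev inequality \cite{L} reads $\langle u,Pu\rangle\ge S_*\|u\|_{2^*_s}^2$, with $S_*=e^{O(s)}$ and with equality for $y^{-\gamma}$. Put
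\[
x=\frac{\|u_k\|_{2^*_s}^2}{\|u_k\|_2^2},\qquad\Xi(x)=(S_*x+\lambda)\,x^{\vartheta-1}.
\]
Let $x_0=e^{O(s)}$ be the same ratio for $y^{-\gamma}$. The inequalities of Sobolev and H\"older give $\Xi(x)\le S$. For the function $y^{-\gamma}$, H\"older's inequality loses at most a factor $e^{Cs^2\vartheta(1-\vartheta)}$, because $\log\|y^{-\gamma}\|_r$ is smooth in $1/r$. Hence
\begin{equation}\label{Xi}
\log\Xi(x)-\log\Xi(x_0)\le Cs^2\vartheta(1-\vartheta).
\end{equation}
We have $\frac{n\kappa}{2p}=(1-\vartheta)\Lambda$. So $\tau\le C$ implies $(1-\vartheta)\lambda\le\vartheta(h+Cs)\le\vartheta S_*x_1$ for some $x_1=e^{O(s)}\ge x_0$. Therefore
\[
\frac{d\log\Xi}{d\log x}=\vartheta-\frac\lambda{S_*x+\lambda}\ge\vartheta(1-\vartheta)\frac{x-x_1}{(1-\vartheta)x+\vartheta x_1}\ge\vartheta(1-\vartheta)\Big(1-\frac{x_1}x\Big).
\]
If $x=x_1e^l$ with $l>0$, we integrate from $x_0$ and use \eqref{Xi}. This gives $l-1+e^{-l}\le Cs^2$, so $l\le Cs$. We have shown that
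\begin{equation}\label{ratio}
\|u_k\|_{2^*_s}\le(1+Cs)\|u_k\|_2 .
\end{equation}

In (III), let $r=2^*_s-2$, which is comparable to $s$. Since $\|u_k\|_2\le C$, estimate \eqref{ratio} gives $\int u_k^2\,(u_k^r-1)/r\le C$. The set $\{u_k\le1\}$ contributes at least $-\|u_k\|_1\ge-C$ to this integral. Hence
\[
\frac{1-A^{-r}}r\int_{\{u_k>A\}}u_k^{2^*_s}\le C .
\]
The prefactor tends to $\log A$, and \eqref{ui} follows.

In (II), $u_k$ is bounded in $H^{s_k}$, and $\|u_k\|_p^{p-2}=S/\Lambda\ge c$. So \eqref{ratio} gives $\|u_k\|_2\ge c$. Apply Ehrling's lemma on the slabs $[j,j+1]\times\Sp^{n-1}$ and use monotonicity in $|t|$. For every $\nu>0$ we get
\[
c^2\le\|u_k\|_2^2\le\nu\|u_k\|_{H^{1/2}}^2+C_\nu\|u_k\|_1\,\|u_k\|_{L^1(|t|<1)} .
\]
Thus $u_k$ converges a.e.\ to a nonzero $H^1$ solution $u$ of the limit equation. Since $V$ is a Sobolev optimizer,
\[
\int u^{p_\infty}\ge\int V^{p_\infty}=\lim\int V_k^{p_k}\ge\limsup\int u_k^{p_k}.
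\]
By the lemmas of Fatou and Scheff\'e, $u_k^{p_k}\to u^{p_\infty}$ in $L^1$. This proves \eqref{ui}.

\step{3}{Convergence to $V$.} We first show that $N=\|u_k\|_\infty$ is bounded. In (I) this follows from Lemma \ref{sup}(i) and \eqref{q}. In (II) and (III), fix a small $a>0$ and choose $A$ by \eqref{ui}. In (II), Lemma \ref{sup}(i) gives $N\le eA+CaN$. In (III), apply Lemma \ref{sup}(ii) with $r=2sp/n$, noting that $s\kappa/r=h+\delta\kappa\tau\le1+Cs$. If $N$ were unbounded, we would get $(1-Cs)a^{-2sp/n}\le1+Cs$, which is false for small $a$.

By Lemmas \ref{comp} and \ref{lim}(b), $u_k\to V$ in (I), and $u_k\to u_b$ in (II) and (III). In the latter cases $\Pi u_k\le Ce^{-|t|}$, by \eqref{II2} and Lemma \ref{comp} respectively. By \eqref{oddH} we may pass to the limit in \eqref{kw1}. If $b>0$, we obtain $\tau\to\mathcal R(b)>\mathcal R(0)$, contradicting \eqref{tau}. So $u_k\to V$ uniformly in all regimes.

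\step{4}{Expansion.} Define $\eps=\eps_k>0$, $v_k$ and $w_k$ by
\[
u_k^e=V_k+\eps^2v_k,\qquad u_k^o=\eps\phi_kz+\eps^3w_k,\qquad\int w_k\phi_kz=0 .
\]
Apply Lemma \ref{lin}(i) and (ii) to \eqref{odd}, with the weight $u_k^e$. They show that $u_k^o/\|u_k^o\|_2$ converges to a nonzero multiple of $\phi z$. Hence $\eps\to0$, and
\[
u_k^o/\eps\to\phi z,\qquad|u_k^o|\le C\eps\,(u_k^e)^{1-\eta}.
\]
Let $M_k=\frac12(u_k^e+V_k)$. The even part of \eqref{eq} reads
\[
Dv_k=\kappa\,g[u_k^e,V_k]\,v_k+\frac\kappa{\eps^2}\Big(\frac{g(u_k^e+u_k^o)+g(u_k^e-u_k^o)}2-g(u_k^e)\Big).
\]
By \eqref{N1}, the last term is at most $CM_k^{1-2\eta}$. It converges a.e.\ to $\frac{\kappa_0}2g_\infty''(V)\phi^2z^2$. So Lemma \ref{lin} gives $|v_k|\le CM_k^{1-2\eta}$ and $v_k\to v$, with $v$ as in \eqref{vF}.

Let $Q$ be as in \eqref{odd}, and put $E_k=\kappa(Q-g'(V_k))/\eps^2$. Then \eqref{N1} and \eqref{N2} give
\begin{equation}\label{E}
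\min\{u_k^e,V_k\}^{1-\eta}\,|E_k|\le CM_k^{p-1-3\eta},\qquad E_k\,\phi z\to F\quad\text{a.e.}
\end{equation}
Test \eqref{odd} with $\phi_kz$. Using \eqref{E} and dominated convergence, we get
\begin{equation}\label{mu}
\frac{\mu_k}{\eps^2}=\frac{\int E_k\,(u_k^o/\eps)\,\phi_kz}{\int\phi_k^2z^2}\longrightarrow\hat\mu:=\frac{\int F\phi z}{\int\phi^2z^2}.
\end{equation}
In regime (I), Lemma \ref{quartic} gives $\hat\mu<0$. This contradicts $\mu_k\ge0$ and settles that regime.

\step{5}{The third-order term in (II) and (III).} We can write
\[
Dw_k=U_kw_k+F_k-\frac{\mu_k}{\eps^2}\phi_kz,\qquad(U_k,F_k)=\begin{cases}(\kappa Q,\ E_k\phi_kz)&\text{where }V_k\le u_k^e,\\ (\kappa g'(V_k),\ E_ku_k^o/\eps)&\text{elsewhere.}\end{cases}
\]
This choice makes \eqref{E} applicable on both sets. Thus $|F_k|\le CM_k^{p-1-3\eta}$ and $F_k\to F$ a.e. By Lemma \ref{lin}, $|w_k|\le CM_k^{1-3\eta}$, and $w_k$ converges to the unique function $w(t,z)$, even in $t$, with
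\begin{equation}\label{w}
Lw=F-\hat\mu\phi z,\qquad\int w\phi z=0 .
\end{equation}
Moreover,
\begin{equation}\label{harm}
\Pi u_k\le C\eps\,e^{-|t|},\qquad|\Pi w_k|\le Ce^{-|t|}.
\end{equation}
In (III) this follows from $M_k^{1-3\eta}\le Ce^{-|t|}$. In (II) it follows from \eqref{II1} and \eqref{II2}, applied to the projections of the equations for $u_k^o/\eps$ and $w_k$.

\step{6}{Conclusion in (II) and (III).} Let $H(x)=x^2$ or $H=G$. Then $|H''(x)|\le C(1+|\log x|)$ and $|H'''(x)|\le C/x$, so
\[
\big|H[u_k^e+u_k^o,u_k^e-u_k^o]-H'(V_k)\big|\le C\eps^2M_k^{1/2}.
\]
By \eqref{oddH}, \eqref{harm} and dominated convergence,
\[
\int yzH(u_k)=\eps\int yz^2H'(V_k)\phi_k+\eps^3\big(\beta_H+o(1)\big),
\]
where, with the limit nonlinearity,
\[
\beta_H=\int yz\Big(H'(V)w+H''(V)v\phi z+\tfrac16H'''(V)\phi^3z^3\Big).
\]
So \eqref{kw1} becomes
\begin{equation}\label{final}
\tau=\mathcal R_k+(c_1+o(1))\,\eps^2,\qquad c_1=\frac{\beta_G-\mathcal R(0)\,\beta_{x^2}}{2\int yz^2V\phi}.
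\end{equation}

The number $c_1$ depends only on the limit problem, so we can compute it on the bubbles. Parametrize them by $\eps=\int u_b\phi z/\int\phi^2z^2=\gamma_\infty b+O(b^3)$. Their Taylor coefficients in $\eps$ are bounded by multiples of $V$, and the odd ones by multiples of $V/y$. They solve \eqref{vF} and \eqref{w}. By uniqueness,
\[
u_b=V+\eps\phi z+\eps^2v+\eps^3w+O(\eps^4).
\]
The expansion of the integrals above then gives $\mathcal R(b)=\mathcal R(0)+(c_1+o(1))\gamma_\infty^2b^2$. By Lemma \ref{bubble}, $c_1>0$. Now \eqref{final} gives $\tau>\mathcal R_k$ for large $k$, which contradicts \eqref{tau}.
\end{proof}

This completes the proof of Theorems \ref{cyl} and \ref{main}.

\section{Non-degeneracy and sharp quantitative stability}\label{s9}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\alpha>\alpha_*$ and let $V$ be a minimizer. By Theorem \ref{cyl}, $V$ is radial and $\mu(V)>0$. Uniqueness and non-degeneracy among radial functions are given by \ref{B}.

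Suppose that $\psi=f(t)Y_\ell(\omega)$, with $\ell\ge1$, is a nonzero element of the kernel of $D-\kappa g'(V)$. We may choose $Y_\ell$ odd in $z$. The quadratic form of this operator is non-negative on functions that are odd in $z$, because $V$ is a minimizer. Since $K$ decreases under reflection of one variable, replacing $\psi$ by $|\psi|\operatorname{sgn}z$ does not increase the form. So $|\psi|\operatorname{sgn}z$ also lies in the kernel. Its projection $\Pi$ is nonzero, which contradicts $\mu(V)>0$. This proves non-degeneracy.

Inequality \eqref{be} now follows by the method of Bianchi and Egnell \cite{BE}, as carried out in \cite[Section 8]{DGK}. The proof given there uses $\alpha\ge0$ only through uniqueness and non-degeneracy of the minimizer.

If $\alpha=\alpha_*$, then $\mu(V)=0$, so $\phi z$ lies in the kernel. It is orthogonal to all radial functions. The deficit of $V+\eps\phi z$ is therefore $o(\eps^2)$, while its distance from $\mathcal M$ is at least $c|\eps|$.
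\end{proof}

\begin{thebibliography}{CKN84}

\bibitem[ADG22]{ADG} W. Ao, A. DelaTorre, M. d. M. Gonz\'alez, \emph{Symmetry and symmetry breaking for the fractional Caffarelli--Kohn--Nirenberg inequality}, J. Funct. Anal. 282 (2022), 109438.

\bibitem[BE91]{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem[BDS24]{BDS} G. Brigati, J. Dolbeault, N. Simonov, \emph{Logarithmic Sobolev and interpolation inequalities on the sphere: constructive stability results}, Ann. Inst. H. Poincar\'e C 41 (2024).

\bibitem[BS00]{BS} F. Brock, A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem[CKN84]{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. 53 (1984), 259--275.

\bibitem[CW01]{CW} F. Catrina, Z.-Q. Wang, \emph{On the Caffarelli--Kohn--Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. 54 (2001), 229--258.

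\bibitem[DG18]{DG} A. DelaTorre, M. d. M. Gonz\'alez, \emph{Isolated singularities for a semilinear equation for the fractional Laplacian arising in conformal geometry}, Rev. Mat. Iberoam. 34 (2018), 1645--1678.

\bibitem[DGK24]{DGK} N. De Nitti, F. Glaudo, T. K\"onig, \emph{Non-degeneracy, stability and symmetry for the fractional Caffarelli--Kohn--Nirenberg inequality}, arXiv:2403.02303.

\bibitem[DEL16]{DEL} J. Dolbeault, M. J. Esteban, M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016), 397--440.

\bibitem[FV14]{FV} M. M. Fall, E. Valdinoci, \emph{Uniqueness and nondegeneracy of positive solutions of $(-\Delta)^su+u=u^p$ in $\R^N$ when $s$ is close to $1$}, Comm. Math. Phys. 329 (2014), 383--404.

\bibitem[FLZ26]{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality}, arXiv:2611.38792.

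\bibitem[FS03]{FS} V. Felli, M. Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, J. Differential Equations 191 (2003), 121--142.

\bibitem[FKT20]{FKT} R. L. Frank, T. K\"onig, H. Tang, \emph{Classification of solutions of an equation related to a conformal log Sobolev inequality}, Adv. Math. 375 (2020), 107395.

\bibitem[FP24]{FP} R. L. Frank, J. W. Peteranderl, \emph{Degenerate stability of the Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem[GS15]{GS} N. Ghoussoub, S. Shakerian, \emph{Borderline variational problems involving fractional Laplacians and critical singularities}, Adv. Nonlinear Stud. 15 (2015), 527--555.

\bibitem[KW74]{KW} J. L. Kazdan, F. W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

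\bibitem[Lie83]{L} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem[MN21]{MN} R. Musina, A. I. Nazarov, \emph{Complete classification and nondegeneracy of minimizers for the fractional Hardy--Sobolev inequality, and applications}, J. Differential Equations 280 (2021), 292--314.

\bibitem[Wei78]{W} F. B. Weissler, \emph{Logarithmic Sobolev inequalities for the heat-diffusion semigroup}, Trans. Amer. Math. Soc. 237 (1978), 255--269.

\end{thebibliography}

\end{document}
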